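\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\sc Perimeter Bounds for Apertures, Cracks\\[2pt] and Fractional Torsion}\\[12pt]
Claude. Autonomous unpublished manuscript\\[18pt]
{\sc Abstract}
\end{center}

\noindent We consider the problem of bounding the fractional torsional rigidity $T_s$ of a domain from below by its volume and perimeter. For $1/2\le s<1$ we prove that $T_s(\Omega)\ge\tau_s|\Omega|^{1+2s}/P(\Omega)^{2s}$, with the sharp constant $\tau_s$ given by a slab. This holds for convex sets in every dimension and for Jordan domains in the plane. It extends an inequality of P\'olya to the fractional Laplacian, and it is false for small $s$. We also prove a reverse rearrangement inequality, which gives the sharp bounds of the same type for Poincar\'e--Sobolev constants. In the plane we obtain the optimal perimeter bounds for both polarizabilities of a small aperture. The disc maximizes the mean magnetic polarizability for a given perimeter. Ellipses do not minimize the electric polarizability for a given area and perimeter, and the best lower bound proportional to the elliptic value is $3\pi^2/32$ times that value.

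\medskip
\noindent Keywords: \textit{Fractional Laplacian, Torsional Rigidity, P\'olya Inequality, Aperture Polarizability}

\section{Introduction}

A small hole in a conducting screen lets through a field that is described by two coefficients, its electric and magnetic polarizabilities (Bethe, 1944). Up to a constant, the electric coefficient is also the volume by which a flat crack of the same shape opens under pressure. These quantities have closed forms for ellipses and for little else, so one would like to estimate them from the area $A$ and the perimeter $P$ of the hole.

For every ellipse, the electric coefficient is the same multiple of $A^2/P$. This is the origin of the crack density parameter of Budiansky and O'Connell (1976). Guided by ellipses, Jaggard and Papas (1978) proposed two perimeter bounds for general shapes: the elliptic formula should bound the electric polarizability from below, and the disc with the same perimeter should bound the mean magnetic polarizability from above.\footnote{We quote their proposal from memory. The two statements that we decide are (\ref{conj}) below.} We prove the second statement. The first fails for long rectangles, and the real question is what should replace it. We determine the best constant.

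The electric problem is the case $d=2$, $s=1/2$ of a question about $(-\Delta)^s$ in $\R^d$: does P\'olya's lower bound for the torsional rigidity hold for this operator, with the constant of a slab? In Section \ref{sec:torsion} we show that it does for all $s\ge 1/2$ and all $d$, and that it does not for small $s$. For $s<1/2$ we prove it up to a factor $2^{2s-1}$, but we do not find the sharp constant. In Section \ref{sec:rearr} we obtain a stronger statement for $s\ge1/2$: any symmetric decreasing profile on a slab can be moved to the domain in a way that lowers its energy and raises its concentration.

The main difficulty comes from the exterior of the domain. The classical proof uses a function of the distance to the boundary, and the fact that inner parallel sets have less perimeter than the domain. The fractional energy also involves the outer parallel sets, which have more. We combine the two effects into a single weight by a unitary change of unknown, and then control that weight by convexity.

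The inequality for $s=1$ is due to P\'olya (1960); see also Payne and Weinberger (1961). It was extended to the $p$-Laplacian and to other norms by Della Pietra and Gavitone (2014) and Brasco (2020). Recent work on bounds in the opposite direction includes Amato, Gavitone and Sannipoli (2026) and Pisante and Prinari (2026). All of these concern local operators. For the fractional Laplacian there are bounds in terms of the inradius (Ba\~nuelos, Lata\l a and M\'endez-Hern\'andez, 2001; Bianchi and Brasco, 2021) and inequalities obtained by symmetrization (Brandolini et al., 2025; Goldman, Novaga and Ruffini, 2026). Frank and Ivanisvili (2026) compare the perimeter with its fractional analogue. We know of no earlier sharp lower bound for the fractional torsion in terms of volume and perimeter.

Several tools are borrowed: the method of parallel sets from the papers above, conformal transplantation from P\'olya and Szeg\H{o} (1951), the extension formula of Caffarelli and Silvestre (2007), and the unitarity of the identity minus the Hardy operator (see Brown, Halmos and Shields, 1965).

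The next section states the problem and reduces the geometry to a model with one parameter. Section \ref{sec:trans} constructs trial functions, which are used in Sections \ref{sec:torsion} and \ref{sec:rearr}. Section \ref{sec:ap} returns to apertures. Three technical proofs are in the Appendix.

\section{The Problem and a One-Dimensional Model}

\subsection{General Framework}

Let $0<s<1$. With the unitary Fourier transform, write
\[
[u]^2=\int_{\R^d}|\xi|^{2s}|\hat u(\xi)|^2\,d\xi .
\]
For a bounded open set $\Omega\subset\R^d$ and $1\le q<\infty$, let
\[
T_s(\Omega)=\sup_u\frac{\left(\int u\right)^2}{[u]^2},\qquad
\lambda_{s,q}(\Omega)=\inf_u\frac{[u]^2}{\|u\|_q^2}.
\]
Here $u\ne0$ ranges over $C_c^\infty(\Omega)$ or, equivalently, over Lipschitz functions with compact support in $\Omega$. We have $T_s=1/\lambda_{s,1}$. Also, $T_s(\Omega)$ is the integral of the solution of $(-\Delta)^su=1$ in $\Omega$ with $u=0$ outside.

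In the unit ball this solution is $\Gamma(d/2)(1-|x|^2)^s/\big(4^s\Gamma(1+s)\Gamma(d/2+s)\big)$ (Getoor, 1961). For the interval $I=(-1,1)$ this gives
\[
\tau_s:=\frac12T_s(I)=\frac{\pi}{2^{1+2s}\,\Gamma(s+\frac12)\,\Gamma(s+\frac32)} .
\]
Thus $\tau_{1/2}=\pi/4$, and $\tau_s$ tends to P\'olya's constant $1/3$ as $s\to1$.

We use the extension formula in the following form, which is proved in the Appendix.

\begin{lemma}[Extension]\label{lem:ext}
There is $\kappa_s>0$, independent of $d$, with the following properties.
\begin{enumerate}
\item[(a)] Let $W(x,z)$ be Lipschitz on $\R^d\times[0,\infty)$ and vanish for large $z$. Suppose that $W$ and $\nabla W$ decay exponentially in $x$, uniformly in $z$. Then
\[
\kappa_s[W(\cdot,0)]^2\le\iint z^{1-2s}|\nabla W|^2\,dx\,dz .
\]
\item[(b)] If $d=1$ and $f\in C_c^\infty(\R)$ is even, then $\kappa_s[f]^2$ is the infimum of this integral over the $W\in C_c^\infty(\R\times[0,\infty))$ that are even in $x$ and satisfy $W(\cdot,0)=f$.
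\end{enumerate}
\end{lemma}

\subsection{The Aperture Problem}

Let $d=2$. Up to constants that depend on the units, the electric polarizability of the aperture $\Omega$ is $T_{1/2}(\Omega)$, and its mean magnetic polarizability is
\[
m(\Omega)=\frac12\sum_{k=1}^2\sup\left\{2\int x_k\,\mu\,dx-\int\frac{|\hat\mu(\xi)|^2}{|\xi|}\,d\xi\ :\ \mu\in C_c^\infty(\Omega),\ \int\mu=0\right\}.
\]
Equivalently, $m(\Omega)$ measures the mean in-plane polarizability of an uncharged conducting plate of shape $\Omega$. The two proposed bounds are
\begin{equation}\label{conj}
T_{1/2}(\Omega)\ge\frac{8}{3\pi}\,\frac{|\Omega|^2}{P(\Omega)}
\qquad\text{and}\qquad
m(\Omega)\le\frac83\left(\frac{P(\Omega)}{2\pi}\right)^3 .
\end{equation}
The first is an equality for all ellipses, and the second for discs.

\subsection{The Exponential Model}

We call $\Omega$ \emph{admissible} if it is a bounded open convex set in $\R^d$ with $d\ge2$, or a planar domain bounded by a smooth Jordan curve. In the first case let $M$ be the right derivative of $r\mapsto P(\Omega+rB)$ at $0$, where $B$ is the unit ball. In the second case let $M=2\pi$. Define the scale-invariant number
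\[
\theta=\theta(\Omega)=\frac{M\,|\Omega|}{P(\Omega)^2}.
\]
Our inequalities are also scale-invariant, so in the proofs we dilate $\Omega$ to have $|\Omega|=P(\Omega)$.

For $0<\theta<1$, the model is the half-line $t\ge0$ with density $\rho$ and volume function $V$, where
\[
\rho(t)=(1-\theta)e^{\theta t},\qquad V(t)=\int_0^t\rho,\qquad
\ell=\frac1\theta\log\frac1{1-\theta}.
\]
Note that $\rho=1-\theta+\theta V$ and $V(\ell)=\rho(\ell)=1$. The interval $(0,\ell)$ plays the role of $\Omega$, as the next lemma shows. Its proof is in the Appendix.

\begin{lemma}[Comparison with the model]\label{lem:model}
Let $\Omega$ be admissible, with $|\Omega|=P(\Omega)$. Then $0<\theta<1$, and there is a $1$-Lipschitz function $\varphi:\R^d\to[0,\infty)$ such that $\varphi<\ell$ in $\Omega$ and $\varphi=\ell+\operatorname{dist}(\cdot,\Omega)$ outside $\Omega$. The image of the measure $dx/|\Omega|$ under $\varphi$ equals $\rho\,dt$ on $[0,\ell]$, and is at most $\rho\,dt$ on $(\ell,\infty)$.
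\end{lemma}

The weight that matters below is
\[
\sigma(t)=\frac{V(t)}{\sqrt{\rho(t)}}=\frac{2\sqrt{1-\theta}}{\theta}\,\sinh\frac{\theta t}{2}.
\]
It is odd, increasing, and strictly convex on $[0,\infty)$. Moreover $\sigma(\ell)=1$ and $\sigma'(\ell)=c$, where $c:=1-\theta/2$. Hence
\begin{equation}\label{tangent}
\sigma(t)\ge1+c\,(t-\ell)\quad\text{for }t\ge0,\qquad\text{and}\qquad \ell>1/c .
\end{equation}
The second statement is the first one at $t=0$, where it is strict.

\section{Transplantation}\label{sec:trans}

In this section we turn a trial function on $I$ into one on $\Omega$. On $L^2(0,\infty)$ consider the Hardy operator and its adjoint,
\[
Hg(x)=\frac1x\int_0^xg(y)\,dy,\qquad H^*g(x)=\int_x^\infty\frac{g(y)}y\,dy .
\]
Each of $H^*H$, $HH^*$ and $H+H^*$ has the kernel $1/\max(x,y)$. Therefore
\begin{equation}\label{hardy}
\|Hg-g\|_2=\|g\|_2=\|H^*g-g\|_2 .
\end{equation}

Let $Q=\{y+i\eta:\ y\ge0,\ \eta\ge0\}$. We say that $\Phi$ is a \emph{comparison map with constant $\Lambda$} if it is holomorphic in a half-plane $\Pi=\{\re w>-b\}$ with $b>0$, and
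\begin{itemize}
\item[(i)] $\Phi$ is real on the real axis, $\Phi(1)=\ell$, $\re\Phi'\ge1$ in $\Pi$, and $\Phi'$ is bounded on $Q$;
\item[(ii)] $\sigma(\re\Phi(w))\ge\re w$ for $w\in Q$;
\item[(iii)] $(\im\Phi(w))^{1-2s}\le\Lambda\,(\im w)^{1-2s}$ in the interior of $Q$.
\end{itemize}
By (i), $|\Phi(w)-\Phi(w')|\ge|w-w'|$ in $\Pi$, so $\Phi$ is injective and $\Phi(Q)$ is closed. Since $\partial_\eta\im\Phi=\re\Phi'$, the number $\im\Phi(w)$ has the sign of $\im w$, and $\im\Phi(w)\ge\im w$ on $Q$. Together with (ii) this gives $\Phi(Q)\subset Q$. It also shows that \emph{for $s\ge1/2$, condition (iii) always holds with $\Lambda=1$}.

\begin{lemma}[Transplantation]\label{lem:trans}
Let $\Omega$ be admissible, with $|\Omega|=P(\Omega)$. Let $\Phi$ be a comparison map with constant $\Lambda$, and let $f\in C_c^\infty(I)$ be even. Then there is a Lipschitz function $F$ on $[0,\infty)$, with support in $[0,1)$, such that $u=F\circ V\circ\varphi$ satisfies
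\begin{equation}\label{energy}
\frac{[u]^2}{|\Omega|}\le\Lambda\,\frac{[f]^2}2 ,
\end{equation}
and such that, for every bounded measurable $h$ on $(0,1)$,
\begin{equation}\label{mass}
\int_0^1hF\,dx=\int_0^1(Hh)\big(V(\Phi(y))\big)\,\big(-yf'(y)\big)\,dy .
\end{equation}
If $f$ is nonincreasing on $[0,1)$, then $F\ge0$.
\end{lemma}

\begin{proof}
Let $U_0(y,\eta)$ be an extension of $f$ as in Lemma \ref{lem:ext}(b). The function that we transplant is
\[
S_0(y,\eta)=\int_0^yU_0(y',\eta)\,dy'-yU_0(y,\eta)=-\int_0^yy'\,\partial_yU_0(y',\eta)\,dy' .
\]
We have $\partial_yS_0/y=-\partial_yU_0$ and $\partial_\eta S_0/y=(H-1)\partial_\eta U_0$. By (\ref{hardy}),
\begin{equation}\label{id0}
\iint_Q\eta^{1-2s}\,\frac{|\nabla S_0|^2}{y^2}\,dy\,d\eta=\iint_Q\eta^{1-2s}|\nabla U_0|^2\,dy\,d\eta .
\end{equation}
Since $U_0$ is even in $y$ and has compact support, $|S_0|+|\nabla S_0|\le C\min(1,y^2)$ on $Q$. So $S_0$ remains $C^1$ when it is extended by zero to $y<0$.

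Write $t+iz$ for the variable in the target quadrant. Define $S=S_0\circ\Phi^{-1}$ on $Q\cap\Phi(\Pi)$, and $S=0$ on $Q\setminus\Phi(Q)$. These two relatively open sets cover $Q$, and the definitions agree where they overlap. Thus $S\in C^1(Q)$. It vanishes for large $z$, because $\Phi'$ is bounded on $Q$. By (ii),
\begin{equation}\label{Sbound}
|S|+|\nabla S|\le C\min\big(1,\sigma(t)^2\big).
\end{equation}
The conformal invariance of $|\nabla S|^2\,dt\,dz$, together with (ii) and (iii), gives
\begin{equation}\label{conf}
\iint_Qz^{1-2s}\,\frac{|\nabla S|^2}{\sigma(t)^2}\,dt\,dz\le\Lambda\iint_Q\eta^{1-2s}\,\frac{|\nabla S_0|^2}{y^2}\,dy\,d\eta .
\end{equation}

We now undo the change of unknown, this time in the model. Put
\[
U(t,z)=-\frac{S(t,z)}{V(t)}+\int_t^\infty S(t',z)\,\frac{\rho(t')}{V(t')^2}\,dt' .
\]
Then $\partial_tU=-\partial_tS/V$. In the variable $x=V(t)$ we have $\partial_zU=(H^*-1)(\partial_zS/x)$. By (\ref{Sbound}), $|U|+|\nabla U|\le Ce^{-\theta t}$. Since $dx=\rho\,dt$ and $\rho/V^2=\sigma^{-2}$, a second use of (\ref{hardy}) gives
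\begin{equation}\label{id1}
\iint_Qz^{1-2s}|\nabla U|^2\rho(t)\,dt\,dz=\iint_Qz^{1-2s}\,\frac{|\nabla S|^2}{\sigma(t)^2}\,dt\,dz .
\end{equation}

Define $F$ by $F(V(t))=U(t,0)$. This function depends only on $f$ and $\Phi$, and not on $U_0$. Since $f$ has compact support in $I$ and $\Phi(1)=\ell$, the function $S(\cdot,0)$ is constant on $[\ell',\infty)$ for some $\ell'<\ell$. Hence $U(\cdot,0)$ vanishes there, and $F$ has support in $[0,1)$.

Apply Lemma \ref{lem:ext}(a) to $W(x,z)=U(\varphi(x),z)$. Lemma \ref{lem:model}, followed by (\ref{id1}), (\ref{conf}) and (\ref{id0}), yields
\[
\frac{\kappa_s[u]^2}{|\Omega|}\le\iint_Qz^{1-2s}|\nabla U|^2\rho\,dt\,dz\le\Lambda\iint_Q\eta^{1-2s}|\nabla U_0|^2\,dy\,d\eta .
\]
The infimum of the last integral over $U_0$ is $\kappa_s[f]^2/2$. This proves (\ref{energy}).

Finally, integration by parts gives
\[
\int_0^1hF\,dx=-\int_0^\ell V\,(Hh)(V)\,\partial_tU(t,0)\,dt=\int_0^\ell(Hh)(V)\,\partial_tS(t,0)\,dt .
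\]
Here $S(t,0)=0$ for $t\le\Phi(0)$. Substituting $t=\Phi(y)$ and using $\partial_yS_0(y,0)=-yf'(y)$, we obtain (\ref{mass}). If $f'\le0$ on $[0,1)$, then $\partial_tU(t,0)\le0$, and so $F\ge0$.
\end{proof}

By Lemma \ref{lem:model}, the function $u$ is Lipschitz with compact support in $\Omega$, and for every continuous $G$,
\begin{equation}\label{distr}
\frac1{|\Omega|}\int_\Omega G(u)=\int_0^1G(F).
\end{equation}

\section{Lower Bound on the Torsion}\label{sec:torsion}

We first record what happens for wide boxes, which will show that our constants cannot be improved.

\begin{lemma}[Slabs]\label{lem:slab}
Let $\Omega_L=I\times(0,L)^{d-1}$ and $1\le q\le2$. Then $P(\Omega_L)/|\Omega_L|\to1$ as $L\to\infty$, and
\[
\lambda_{s,q}(\Omega_L)\ge\lambda_{s,q}(I)\,\big(|\Omega_L|/2\big)^{1-2/q}.
\]
In particular, $T_s(\Omega_L)\le\tau_s|\Omega_L|$.
\end{lemma}

\begin{proof}
The first statement is clear. For the second, use $|\xi|\ge|\xi_1|$, Plancherel's theorem in $x'=(x_2,\dots,x_d)$, and H\"older's inequality:
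\[
[u]^2\ge\int[u(\cdot,x')]^2dx'\ge\lambda_{s,q}(I)\int\|u(\cdot,x')\|_q^2\,dx'\ge\lambda_{s,q}(I)\,L^{(d-1)(1-2/q)}\|u\|_q^2 . \qedhere
\]
\end{proof}

The following is our first main result.

\begin{proposition}[Fractional P\'olya inequality]\label{pr:torsion}
For every admissible $\Omega$ and every $0<s<1$,
\begin{equation}\label{general}
T_s(\Omega)\ge\left(1-\frac{\theta(\Omega)}2\right)^{1-2s}\tau_s\,\frac{|\Omega|^{1+2s}}{P(\Omega)^{2s}} .
\end{equation}
In particular, for $1/2\le s<1$,
\begin{equation}\label{polya}
T_s(\Omega)\ge\tau_s\,\frac{|\Omega|^{1+2s}}{P(\Omega)^{2s}},
\end{equation}
and the constant $\tau_s$ is best possible in every dimension.
\end{proposition}

\begin{proof}
Assume $|\Omega|=P(\Omega)$, and take $\Phi(w)=\ell+(w-1)/c$. Condition (i) holds because $c<1$. By (\ref{tangent}), $\re\Phi>0$ on $Q$ and (ii) holds. Condition (iii) holds with $\Lambda=c^{2s-1}$.

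Let $f\in C_c^\infty(I)$ be even, with $\int f\ne0$, and let $u$ be given by Lemma \ref{lem:trans}. Taking $h=1$ in (\ref{mass}) gives $\int_0^1F=\int_0^1f$. By (\ref{distr}) and (\ref{energy}),
\[
T_s(\Omega)\ge\frac{(\int u)^2}{[u]^2}\ge c^{1-2s}\,\frac{|\Omega|}2\,\frac{(\int_If)^2}{[f]^2}.
\]
Replacing a function by its even part preserves its integral and does not increase its energy. So the supremum of the last quotient over even $f$ is $T_s(I)=2\tau_s$, which proves (\ref{general}). Sharpness follows from Lemma \ref{lem:slab}.
\end{proof}

For $s<1/2$, the extra factor in (\ref{general}) is at least $2^{2s-1}$. Some loss in this range is unavoidable.

\begin{proposition}\label{pr:small}
In every dimension $d\ge2$, the ball violates (\ref{polya}) for all sufficiently small $s$.
\end{proposition}

\begin{proof}
Put $a=d/2$. Getoor's formula gives
\[
R_d(s):=\frac{T_s(B)P(B)^{2s}}{|B|^{1+2s}}=\frac{a^{2s}\,\Gamma(a)\Gamma(a+1)}{\Gamma(a+s)\Gamma(a+1+s)} ,
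\]
so $R_d(0)=1$ and $R_1(s)=\tau_s$. By Binet's formula for $\Gamma'/\Gamma$,
\[
R_d'(0)=2\left(\log a-\frac1{2a}-\frac{\Gamma'(a)}{\Gamma(a)}\right)=4\int_0^\infty\frac{r\,dr}{(r^2+a^2)(e^{2\pi r}-1)} .
\]
This is strictly decreasing in $a$. Hence $R_d(s)<R_1(s)$ for small $s>0$.
\end{proof}

\section{Reverse Rearrangement}\label{sec:rearr}

The linear map above preserves the integral of the trial function. To control other norms we need a comparison map that moves every point inward, as measured by volume. The proof of the next lemma is in the Appendix.

\begin{lemma}\label{lem:map}
For every $\theta\in(0,1)$ there are $\beta,b>0$ such that $\Phi(w)=w+\beta\log(1+w/b)$ satisfies (i), (ii), and
\begin{equation}\label{inward}
V(\Phi(y))\le y\qquad\text{for }0\le y\le1 .
\end{equation}
\end{lemma}

We can now prove the second main result.

\begin{proposition}[Reverse rearrangement]\label{pr:rearr}
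Let $1/2\le s<1$ and let $\Omega$ be admissible. Let $f\in C_c^\infty(I)$ be even and nonincreasing on $[0,1)$. Then there is a Lipschitz function $u\ge0$, with compact support in $\Omega$, such that
\[
\frac{[u]^2}{|\Omega|}\le\left(\frac{P(\Omega)}{|\Omega|}\right)^{2s}\frac{[f]^2}{2}
\qquad\text{and}\qquad
\frac1{|\Omega|}\int_\Omega G(u)\ge\frac12\int_IG(f)
\]
for every convex nondecreasing $G:[0,\infty)\to\R$.
\end{proposition}

\begin{proof}
Assume $|\Omega|=P(\Omega)$. Since $s\ge1/2$, the map in Lemma \ref{lem:map} is a comparison map with $\Lambda=1$. Lemma \ref{lem:trans} gives $u$ and the energy bound.

Let $G'$ be the right derivative of $G$, and put $h=G'(f)$ on $(0,1)$. Then $h$ is bounded and nonincreasing, and hence so is $Hh$. By (\ref{mass}) and (\ref{inward}),
\[
\int_0^1hF\ge\int_0^1(Hh)(y)\,\big(-yf'(y)\big)\,dy=\int_0^1hf .
\]
By convexity, $G(F)\ge G(f)+h\,(F-f)$. Integrate this and use (\ref{distr}).
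\end{proof}

\begin{corollary}\label{cor:q}
Let $1/2\le s<1$ and $1\le q\le2$. For every admissible $\Omega$,
\[
\lambda_{s,q}(\Omega)\le\lambda_{s,q}(I)\left(\frac{P(\Omega)}{|\Omega|}\right)^{2s}\left(\frac{|\Omega|}2\right)^{1-2/q},
\]
and the constant is best possible in every dimension.
\end{corollary}

\begin{proof}
Symmetric decreasing rearrangement preserves $\|f\|_q$ and does not increase $[f]$ (Almgren and Lieb, 1989). After mollifying with a symmetric decreasing kernel, we see that $\lambda_{s,q}(I)$ can be computed with the functions $f$ allowed in Proposition \ref{pr:rearr}. Apply that proposition with $G(r)=r^q$. Sharpness follows from Lemma \ref{lem:slab}.
\end{proof}

\section{Apertures}\label{sec:ap}

In this section $\Omega\subset\R^2$ is bounded by a rectifiable Jordan curve of length $P(\Omega)$.

\subsection{Electric Polarizability}

\begin{corollary}\label{cor:el}
We have
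\[
T_{1/2}(\Omega)\ge\frac\pi4\,\frac{|\Omega|^2}{P(\Omega)} ,
\]
and $\pi/4$ is best possible, even among rectangles. The first inequality in (\ref{conj}) fails for the rectangle with sides $2$ and $25$.
\end{corollary}

\begin{proof}
The images of the circles $|w|=r<1$ under a Riemann map onto $\Omega$ are smooth Jordan curves. They bound domains that exhaust $\Omega$, and their lengths increase to $P(\Omega)$ (Pommerenke, 1992, Section 6.3). Since $T_{1/2}$ increases with the domain, the bound follows from (\ref{polya}). By Lemma \ref{lem:slab},
\[
\frac{T_{1/2}(\Omega_L)P(\Omega_L)}{|\Omega_L|^2}\le\frac\pi4\left(1+\frac2L\right).
\]
The right side tends to $\pi/4$, and it is less than $8/(3\pi)$ for $L\ge25$.
\end{proof}

The ratio of the two constants is $3\pi^2/32=0.925\ldots$. So the electric polarizability of such an aperture, convex or not, is never more than $7.5$ percent below the value given by the elliptic formula. The same holds for the opening volume of a flat crack under uniform pressure.

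\subsection{Magnetic Polarizability}

The second inequality in (\ref{conj}) is true. It follows by projecting the trial charge onto lines.

\begin{proposition}\label{pr:mag}
We have $m(\Omega)\le\frac83\,\big(P(\Omega)/2\pi\big)^3$, with equality for discs.
\end{proposition}

\begin{proof}
Write $e_\alpha=(\cos\alpha,\sin\alpha)$, and let $\langle\cdot\rangle$ be the average over $\alpha\in[0,\pi]$. Let $\omega(\alpha)$ be the width of $\Omega$ in the direction $e_\alpha$. By Cauchy's formula, $\pi\langle\omega\rangle$ is the perimeter of the convex hull of $\Omega$. Hence $\langle\omega\rangle\le P(\Omega)/\pi$.

Let $\mu$ be as in the definition of $m(\Omega)$, and put $p=\int x\,\mu\,dx$. Let $\mu_\alpha(r)$ be the integral of $\mu$ over the line $x\cdot e_\alpha=r$. Polar coordinates and Plancherel's theorem give
\[
\int\frac{|\hat\mu(\xi)|^2}{|\xi|}\,d\xi=\frac12\left\langle\|\mu_\alpha\|_2^2\right\rangle .
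\]
The function $\mu_\alpha$ is supported in an interval of length $\omega(\alpha)$. Since $\int\mu=0$, its first moment about the midpoint of that interval is $p\cdot e_\alpha$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\|\mu_\alpha\|_2^2\ge12\,(p\cdot e_\alpha)^2/\omega(\alpha)^3 .
\end{equation}
Let $N=\langle\omega^{-3}e_\alpha\otimes e_\alpha\rangle$, which is positive definite. We obtain
\[
m(\Omega)\le\frac12\sum_{k=1}^2\sup_{p\in\R^2}\,(2p_k-6\,p\cdot Np)=\frac1{12}\tr N^{-1}.
\]

Put $n_0=\langle\omega^{-3}\rangle$ and $n_1=\langle e^{2i\alpha}\omega^{-3}\rangle$. The eigenvalues of $N$ are $(n_0\pm|n_1|)/2$. Let $\zeta=\overline{n_1}/n_0$. Then $|\zeta|<1$, so $\langle\log|1-\zeta e^{2i\alpha}|\rangle=0$. As in Szeg\H{o}'s lower bound for the prediction error, Jensen's inequality gives
\[
\frac4{\tr N^{-1}}=n_0-\frac{|n_1|^2}{n_0}=\left\langle|1-\zeta e^{2i\alpha}|^2\omega^{-3}\right\rangle\ge e^{-3\langle\log\omega\rangle}\ge\langle\omega\rangle^{-3}.
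\]
Hence $m(\Omega)\le\langle\omega\rangle^3/3\le P(\Omega)^3/(3\pi^3)$, as claimed.

For the unit disc, take multiples of $\mu=-\partial_k(1-|x|^2)_+^{1/2}$. Then $\mu_\alpha(r)=\pi r\,(e_\alpha)_k$ on $(-1,1)$, so (\ref{cs}) is an equality. This $\mu$ is approximated in energy and in dipole moment by contracting and mollifying it. Since $\omega$ is constant, all the later steps are equalities as well.
\end{proof}

\appendix

\section*{Appendix}

\section*{Proof of Lemma \ref{lem:ext}:}

\begin{proof}
Let $\kappa_s$ be the infimum of $J(\chi)=\int_0^\infty z^{1-2s}(|\chi'|^2+|\chi|^2)\,dz$ over $\chi\in C_c^\infty([0,\infty))$ with $\chi(0)=1$. It is positive by the Cauchy--Schwarz inequality, because $z^{2s-1}$ is locally integrable. It does not change if $\chi$ is only required to be Lipschitz.

For (a), take the Fourier transform in $x$. For each $\xi\ne0$, rescaling $z$ gives
\[
\int_0^\infty z^{1-2s}\big(|\partial_z\hat W|^2+|\xi|^2|\hat W|^2\big)\,dz\ge\kappa_s|\xi|^{2s}|\hat W(\xi,0)|^2 .
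\]
Now integrate in $\xi$.

For (b), take a real $\chi$ as above and define $\hat W(\xi,z)=\hat f(\xi)\,\chi\big(z\sqrt{\xi^2+\varepsilon^2}\big)$. This $W$ is smooth, even and rapidly decreasing in $x$. It vanishes for large $z$, and $W(\cdot,0)=f$. Its energy is at most $J(\chi)\int(\xi^2+\varepsilon^2)^s|\hat f|^2\,d\xi$. An even cutoff in $x$, placed far from the support of $f$, changes the energy by as little as we wish. Let $\varepsilon\to0$ and $J(\chi)\to\kappa_s$.
\end{proof}

\section*{Proof of Lemma \ref{lem:model}:}

\begin{proof}
Let $\delta$ be the signed distance to $\partial\Omega$, negative inside, and let $R$ be the inradius. Put
\[
v(r)=\frac{|\{\delta<r\}|}{|\Omega|},\qquad p(r)=\frac{\mathcal H^{d-1}(\{\delta=r\})}{|\Omega|}.
\]
By the coarea formula, $v(r)=\int_{-R}^rp$. Also $v(0)=p(0)=1$. We claim that $0<\theta<1$ and that, almost everywhere,
\begin{equation}\label{parallel}
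p(r)\le1-\theta+\theta v(r)\quad\text{on }(-R,0),\qquad p(r)\le e^{\theta r}\quad\text{on }(0,\infty).
\end{equation}

Suppose first that $\Omega$ is convex. Then $\delta$ is a convex function, so the bodies $K_r=\{\delta\le r\}$ satisfy $(1-a)K_r+aK_{r'}\subset K_{(1-a)r+ar'}$ for $0\le a\le1$. On convex bodies, $P^{1/(d-1)}$ is increasing under inclusion and concave under Minkowski combinations (Schneider, 2014, Section 7.4). Therefore $\log p$ is concave on $(-R,\infty)$. Its right derivative at $0$ is $\theta$, which is positive by Steiner's formula. It follows that $p(r)\le e^{\theta r}$ for all $r>-R$, and that $p'\ge\theta p$ almost everywhere on $(-R,0)$. Integrating the last inequality from $r$ to $0$ gives $1-p(r)\ge\theta(1-v(r))$. This proves (\ref{parallel}). Finally, $1=v(0)\le\int_{-R}^0e^{\theta r}dr<1/\theta$.

Suppose next that $\Omega$ is bounded by a smooth planar Jordan curve. Then $0<\theta\le1/2$ by the isoperimetric inequality. For almost every $r>-R$, of either sign, the length of $\{\delta=r\}$ is at most $P(\Omega)+2\pi r$ (Sz.-Nagy, 1959; Hartman, 1964). In our normalization this reads $p(r)\le1+\theta r$, which gives the second part of (\ref{parallel}). For $r<0$ it gives $1-v(r)\le|r|$, and hence $p(r)\le1-\theta|r|\le1-\theta(1-v(r))$. This proves the claim.

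Define $j(r)=V^{-1}(v(r))$ on $[-R,0]$, and $j(r)=\ell+r$ for $r\ge0$. On $(-R,0)$ we have $j'=p/(1-\theta+\theta v)\in[0,1]$ almost everywhere. So $\varphi=j\circ\delta$ is $1$-Lipschitz. By construction, $|\{\varphi<t\}|=V(t)\,|\Omega|$ for $0\le t\le\ell$. For $t>\ell$, the image measure has density $p(t-\ell)\le e^{\theta(t-\ell)}=\rho(t)$.
\end{proof}

\section*{Proof of Lemma \ref{lem:map}:}

\begin{proof}
We choose the parameters so that $\Phi(1)=\ell$ and $\Phi'(1)=1/c$. The second condition means $\beta=(1+b)\theta/(2-\theta)$. The first then becomes
\begin{equation}\label{beq}
\frac{\theta}{2-\theta}\,(1+b)\log\left(1+\frac1b\right)=\ell-1 .
\end{equation}
As $b\to\infty$, the left side tends to $1/c-1$, which is less than $\ell-1$ by (\ref{tangent}). At $b=1-\theta$ it equals
\[
\int_0^1\frac{\theta\,dy}{y+1-\theta}\ \ge\ \int_0^1\frac{\theta(1-y)\,dy}{1-\theta+\theta y}=\ell-1,
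\]
because $(1-y)(y+1-\theta)=1-\theta+\theta y-y^2$. So (\ref{beq}) has a solution $b\ge1-\theta$, which we fix. Since $\Phi'(w)=1+\beta/(w+b)$, condition (i) holds. Note that
\[
\frac1{\Phi'(y)}=1-\frac{\beta}{y+b+\beta}
\]
is strictly concave on $[0,\infty)$.

To prove (ii), let $\gamma=\sigma^{-1}$. Then $1/\gamma'(y)=\sqrt{1-\theta+\theta^2y^2/4}$, which is convex and equals $c$ at $y=1$. Thus $D=1/\Phi'-1/\gamma'$ is strictly concave on $[0,\infty)$ and vanishes at $1$. Since $\Phi-\gamma$ vanishes at $0$ and at $1$, Rolle's theorem gives a second zero $y_0\in(0,1)$ of $D$. Hence $D$ is negative on $[0,y_0)$, positive on $(y_0,1)$, and negative on $(1,\infty)$. On these intervals $\Phi-\gamma$ is respectively increasing, decreasing and increasing. Therefore $\Phi\ge\gamma$ on $[0,\infty)$. For $w=y+i\eta\in Q$,
\[
\re\Phi(w)=y+\beta\log|1+w/b|\ge\Phi(y)\ge\gamma(y),
\]
which is (ii).

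To prove (\ref{inward}), note that $1/(V^{-1})'(y)=1-\theta+\theta y$. The function $D_1(y)=1/\Phi'(y)-(1-\theta+\theta y)$ is concave, and $D_1(1)=c-1<0$. The inequality $D_1(0)\ge0$ is equivalent to $\theta b\ge(1-\theta)\beta$, that is, to $b\ge1-\theta$, so it holds. Hence $D_1\ge0$ on some interval $[0,y_1]$, and $D_1<0$ on $(y_1,1]$. It follows that $V^{-1}-\Phi$ is first nondecreasing and then decreasing on $[0,1]$. It vanishes at both endpoints, so it is nonnegative. This is (\ref{inward}).
\end{proof}

\end{document}
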